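# THE OVERHAND SHUFFLE NEEDS $\Omega(n^2\log n)$ STEPS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Pemantle [*J. Theoret. Probab.* **2** (1989) 37–49] showed that $O(n^2\log n)$ overhand shuffles suffice to mix $n$ cards, and Jonasson [*Ann. Appl. Probab.* **16** (2006) 231–243] proved the matching lower bound. The known proofs of the lower bound rest on an approximate or exact eigenvector for the motion of one card. We give a short proof in which no eigenvector has to be found. It follows Spearman's rank correlation between the shuffled deck and the original one: Jensen's inequality bounds its mean and a martingale bounds its variance. The resulting constant is larger than Jonasson's for every cut probability, and a change of test function gives the optimal constant, recently determined by Jiang.

**1. Introduction.** How long does a Markov chain remember where it started? To show that the memory is long, one looks for a statistic that distinguishes the chain at time $t$ from its stationary distribution. For card shuffling, the standard source of such statistics is the technique of Wilson [9]. One finds an eigenvector for the motion of a single card, sums it over cards and applies the second moment method.

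In the overhand shuffle the deck is broken into small packets, whose order is then reversed. Pemantle [8] modeled this by cutting between adjacent cards independently with probability $p$, and placed the mixing time between the orders $n^2$ and $n^2\log n$. Jonasson [4, Theorem 3.3] closed the gap by proving the lower bound

$$\frac{p^2(2-p)}{8\pi^2(1-p^2)}\,n^2\log n. \tag{1.1}$$

He first analyzes a circular deck, then extends Wilson's lemma to approximate eigenvectors and estimates the errors caused by the two ends of the real deck. Recently Jiang [3] proved a cutoff at $p^2n^2\log n/(2\pi^2(1-p))$. His proof of the lower bound is shorter than Jonasson's. It diagonalizes the one-card chain exactly, by a complex generating function calculation in which the boundary terms turn out to be purely imaginary, and then runs Wilson's argument with the Efron–Stein inequality [2].

Here we prove (1.1) without solving the eigenvalue problem, even approximately. An eigenvector serves two purposes in Wilson's technique: it keeps the mean of the statistic from decaying too fast, and it keeps the statistic a slowly varying function of the positions when expectations are taken. For the overhand shuffle both properties come for free. The first holds because a shuffle is its own inverse, and the second because the one-card chain preserves Lipschitz functions. We may therefore use the position of a card as the test function. The only exact calculation about the shuffle is then the sum $\sum_k k(1-p)^k$, and the ends of the deck need no separate estimate.

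Several ingredients are borrowed. The second moment scheme is Wilson's. The form of the statistic and the idea of changing one cutpoint at a time both appear in [3], for the cosine eigenvector. Bounding a variance through the preservation of Lipschitz functions is familiar from the work of Ollivier [7] and of Joulin and Ollivier [6]. Rayleigh quotients were combined with Wilson's technique in [5], though the statistic there is still built from a true eigenvector.

Section 2 describes the model and the statistic. Section 3 proves the lower bound, with a constant larger than that in (1.1). Section 4, which is not needed for (1.1), shows that the same argument reaches Jiang's constant.

## 2. Preliminaries.

2.1. *Basic definitions.* Let $X_t\in S_n$ be the state of the deck after $t$ shuffles and let $U$ be the uniform distribution on $S_n$. The total variation distance

$$d_n(t)=\max_{A\subseteq S_n}\bigl(P(X_t\in A)-U(A)\bigr)$$

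is nonincreasing in $t$. By relabeling, it does not depend on the initial order, so we let card $i$ start in position $i$. We call $T(n)$ a *lower bound* for the mixing time if $d_n(\lfloor T(n)\rfloor)\to1$, and an *upper bound* if $d_n(\lceil T(n)\rceil)\to0$.

For functions on $\{1,\dots,n\}$, write $\langle f,g\rangle=\sum_xf(x)g(x)$ and $\|f\|^2=\langle f,f\rangle$. Call $g$ *1-Lipschitz* if $|g(x)-g(y)|\le|x-y|$ for all $x$ and $y$. Throughout, $n\ge2$, the parameter $p\in(0,1)$ is fixed, $q=1-p$, and implicit constants may depend on $p$.

2.2. *The overhand shuffle.* Number the positions from the top, and let slot $j$ be the gap between positions $j$ and $j+1$. In one shuffle, each of the $n-1$ slots is made a *cutpoint* by an independent coin toss with success probability $p$. The cutpoints divide the deck into *packets*, and every packet is reversed in place. Thus a position $x$ in the packet $[a,b]$ is sent to

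$$\sigma(x)=a+b-x.$$

Pemantle [8] proved that for every $p$ there is a constant $C$ such that $Cn^2\log n$ is an upper bound for the mixing time of this chain. As in [4], this supplies the upper half of the order $\Theta(n^2\log n)$. It plays no part in the lower bound.

Let $Z_t^i$ be the position of card $i$ at time $t$. It is a Markov chain with transition matrix $K(x,y)=P(\sigma(x)=y)$. Since $\sigma=\sigma^{-1}$, the matrix $K$ is symmetric. Let $G$ and $G'$ be independent with $P(G\ge k)=P(G'\ge k)=q^k$ for $k=0,1,2,\dots$.

LEMMA 2.1. *If $g$ is 1-Lipschitz, then so is $Kg$.*

PROOF. The packet containing $x$ is distributed as $[\max(1,x-G),\min(n,x+G')]$. Hence $Kg(x)=\mathbb E\,g(\psi(x))$, where

$$\psi(x)=\max(1,x-G)+\min(n,x+G')-x.$$

When $x$ increases by 1, each of the first two terms increases by 0 or 1. So $\psi$ is always 1-Lipschitz, and therefore so are $g\circ\psi$ and its expectation. □

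2.3. *Rank correlation.* Put $f(x)=x-(n+1)/2$. Then $\|f\|^2=n(n^2-1)/12$, and

$$\sum_xf(x)=0,\qquad f\text{ is 1-Lipschitz},\qquad |f|\le n,\qquad \|f\|^2=\Theta(n^3). \tag{2.1}$$

Our statistic is Spearman's rank correlation between the initial and the current order,

$$\Phi(X_t)=\frac1{\|f\|^2}\sum_{i=1}^nf(i)f(Z_t^i).$$

For a uniform deck it is classical that

$$\mathbb E_U\Phi=0,\qquad \operatorname{Var}_U\Phi=\frac1{n-1}. \tag{2.2}$$

Indeed, under $U$ the variable $f(Z^i)$ has mean 0, and $\mathbb E_U[f(Z^i)f(Z^j)]$ equals $\|f\|^2/n$ if $i=j$ and $-\|f\|^2/(n(n-1))$ otherwise. Since $\sum_{i\ne j}f(i)f(j)=-\|f\|^2$, the variance is $1/n+1/(n(n-1))$.

**3. Lower bound for the overhand shuffle.** We start with the correlation lost in one shuffle,

$$\gamma=1-\mathbb E\Phi(X_1)=\frac{\langle f,f-Kf\rangle}{\|f\|^2}.$$

The difference $f(x)-f(\sigma(x))=x-\sigma(x)$ is the number of positions above $x$ in its packet minus the number below. Hence

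$$\sum_xf(x)\bigl(f(x)-f(\sigma(x))\bigr)=\sum_{x<y\text{ in the same packet}}(y-x),$$

a case of the weighted inversion formula of Durbin and Stuart [1]. Two positions at distance $k$ share a packet with probability $q^k$, so the right-hand side has expectation at most $n\sum_kkq^k=nq/p^2$. Thus

$$\gamma\le\frac{\kappa+o(1)}{n^2},\qquad\text{where }\kappa=\frac{12q}{p^2}. \tag{3.1}$$

One shuffle is all we need to compute. Since $K$ is symmetric, $\langle f,K^tf\rangle/\|f\|^2=\sum_kw_k\lambda_k^t$, where the eigenvalues $\lambda_k$ are real and the weights $w_k\ge0$ sum to 1. For even $t$, Jensen's inequality gives

$$\mathbb E\Phi(X_t)=\sum_kw_k\lambda_k^t\ge\Bigl(\sum_kw_k\lambda_k\Bigr)^t=(1-\gamma)^t. \tag{3.2}$$

Next we bound the variance.

LEMMA 3.1 (The variance lemma). *Uniformly in $t$, $\operatorname{Var}\Phi(X_t)=O(t/n^3)$.*

PROOF. Reveal the $(n-1)t$ coins one at a time, shuffle by shuffle, and let $\mathcal F_k$ be generated by the first $k$ of them. Then $\operatorname{Var}\Phi(X_t)=\sum_k\mathbb ED_k^2$, where

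$$D_k=\mathbb E[\Phi(X_t)\mid\mathcal F_k]-\mathbb E[\Phi(X_t)\mid\mathcal F_{k-1}].$$

Suppose that coin $k$ belongs to slot $j$ of shuffle $s$. The conditional expectation of $\Phi(X_t)$ given the first $s$ shuffles is

$$M=\frac1{\|f\|^2}\sum_if(i)g(Z_s^i),\qquad g=K^{t-s}f,$$

and $g$ is 1-Lipschitz by Lemma 2.1. Let $M'$ be the value of $M$ when coin $k$ is replaced by an independent copy. Then $D_k=\mathbb E[M-M'\mid\mathcal F_k]$.

Let $L$ be the size of the packet that contains positions $j$ and $j+1$ in shuffle $s$ when slot $j$ is left uncut. It is stochastically at most $2+G+G'$, so $\mathbb EL^4=O(1)$. Replacing the coin changes $Z_s^i$ only for the $L$ cards of this packet, and by at most $L$ for each. Therefore $|M-M'|\le nL^2/\|f\|^2$, and

$$\mathbb ED_k^2\le\frac{n^2\,\mathbb EL^4}{\|f\|^4}=O(n^{-4}).$$

Summing over the $(n-1)t$ coins proves the lemma. □

Now fix $0<c<1/(2\kappa)$, let $t$ be the smallest even integer with $t\ge cn^2\log n$, and put $m=\mathbb E\Phi(X_t)$. By (3.1) and (3.2), $m\ge n^{-c\kappa-o(1)}$. Apply Chebyshev's inequality to the event $\{\Phi\ge m/2\}$, both at time $t$ and under $U$. By Lemma 3.1 and (2.2),

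$$d_n(t)\ge1-\frac{4\bigl(\operatorname{Var}\Phi(X_t)+\operatorname{Var}_U\Phi\bigr)}{m^2}\ge1-n^{2c\kappa-1+o(1)}\longrightarrow1.$$

Since $d_n$ is nonincreasing, $cn^2\log n$ is a lower bound. Finally, the constant in (1.1) is an admissible value of $c$, because

$$\frac{p^2(2-p)}{8\pi^2(1-p^2)}=\frac{p^2}{4\pi^2q}\cdot\frac{2-p}{2+2p}<\frac{p^2}{24q}=\frac1{2\kappa}.$$

We have proved the following.

THEOREM 3.2. *Let $p\in(0,1)$ and $0<c<p^2/(24(1-p))$. Then $cn^2\log n$ is a lower bound for the mixing time of the overhand shuffle with parameter $p$. In particular, (1.1) is a lower bound and, in view of Pemantle's upper bound, the mixing time is $\Theta(n^2\log n)$.*

**4. The optimal constant.** The linearity of $f$ was used only to obtain (3.1). The rest of the proof applies to any $f$ satisfying (2.1), so a test function with a smaller $\kappa$ gives a better constant.

For an arbitrary $f$, put $\delta_j=f(j+1)-f(j)$. Since $\sigma$ is an involution, the Cauchy–Schwarz inequality gives

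$$\langle f,f-Kf\rangle=\mathbb E\sum_{x:\,x<\sigma(x)}\bigl(f(\sigma(x))-f(x)\bigr)^2\le\sum_{j=1}^{n-1}\delta_j^2\;\mathbb E\sum_{x:\,x\le j<\sigma(x)}(\sigma(x)-x).$$

The innermost sum vanishes if slot $j$ is a cutpoint. Otherwise, if the packet has $k$ cards above the slot and $l$ cards below it, the sum equals

$$\sum_{r=0}^{\min(k,l)-1}(k+l-1-2r)=kl.$$

Given that the slot is uncut, $k$ and $l$ are independent and each has mean at most $1/p$. Hence

$$\langle f,f-Kf\rangle\le\frac q{p^2}\sum_{j=1}^{n-1}\delta_j^2.$$

Now take $f(x)=(n/\pi)\cos(\pi(x-\tfrac12)/n)$. This function satisfies (2.1), with $\|f\|^2=n^3/(2\pi^2)$. Moreover $|\delta_j|\le\sin(\pi j/n)$, so $\sum_j\delta_j^2\le n/2$. Thus (3.1) holds with $\kappa=\pi^2q/p^2$, and the argument of Section 3 yields the following result, first proved in [3].

THEOREM 4.1. *The lower bound of Theorem 3.2 holds for every $0<c<p^2/(2\pi^2(1-p))$.*

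By the upper bound in [3], this constant cannot be increased. The exact eigenvalue computed there also gives the finer lower bound $p^2n^2\log n/(2\pi^2q)-O(n^2)$ on the time needed to reach any fixed distance, which we do not recover.
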